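# An elementary proof of the hairy ball theorem over a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ananyevskiy and Levine used motivic homotopy theory to decide when a smooth affine quadric $q=1$ with a rational point has a nowhere vanishing vector field. They also gave a necessary condition when there is no rational point. We give a short, self-contained proof of their whole theorem. The vector fields come from row operations. The obstruction comes from computing the determinant of one bilinear form in two ways. The ground field need not be perfect.

## 1. Introduction

Let $k$ be a field of characteristic $\ne2$, let $n\ge1$, and put $N=n+1$. Fix $a_1,\dots,a_N\in k^\times$ and write
$$q(x)=\sum a_ix_i^2,\qquad b(x,y)=\sum a_ix_iy_i,\qquad R=k[x_1,\dots,x_N]/(q-1).$$
The tangent bundle of $Q^o=\operatorname{Spec}R$ corresponds to the module
$$T=\{s\in R^N: b(s,x)=0\}.$$
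A section $s\in T$ is *non-vanishing* if it has no zero on $Q^o(\bar k)$.

Let $D(q)$ be the set of nonzero values of $q$ on $k^N$. Let $[D(q)]$ be the subgroup of $k^\times$ generated by these values, and $[D(q)^2]$ the subgroup generated by products of two of them.

**Theorem** (Ananyevskiy–Levine [AL, Theorem 4.1], for perfect $k$).

1. *If $n$ is odd, then $T$ has a non-vanishing section.*
2. *If $n$ is even and $T$ has a non-vanishing section, then $-a_1\cdots a_{n+1}\in[D(q)^2]$.*
3. *If $n$ is even and $Q^o(k)\neq\emptyset$, then $T$ has a non-vanishing section if and only if $-1\in[D(q)]$.*

Part (1) is classical. In an even number of variables put
$$J(x_1,x_2,x_3,x_4,\dots)=(a_2x_2,\,-a_1x_1,\,a_4x_4,\,-a_3x_3,\,\dots).$$
Then $J$ is invertible and $b(Jx,x)=0$, so $s=Jx$ works. The "only if" in (3) follows from (2), since each $a_i$ lies in $D(q)$. So the content of the theorem is (2) and the "if" in (3).

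### Previous work

The proof in [AL] studies the Euler class of $T$ in a Chow–Witt group. It uses:

- Morel's obstruction theory, as completed by Asok–Fasel and Asok–Hoyois–Wendt;
- the motivic Gauss–Bonnet theorem and Levine's computation of the quadratic Euler characteristic of a quadric;
- the birational invariance of $\widetilde{\mathrm{CH}}_0$;
- Scharlau transfers and Knebusch's norm principle.

Müller [M] found, by a computer search, an explicit trivialization of $T$ for $x^2+y^2+z^2=1$ when $-1$ is a sum of four squares. Ananyevskiy and Fasel [AF] give explicit trivializations in dimensions $2$ and $3$. In dimension $2$ this proves the converse of (2), but for (2) itself they quote [AL].

Using Milnor–Witt $K$-cohomology over perfect fields, [AF] also prove that for even $n$ a non-vanishing section forces $T$ to be trivial, and that the converse of (2) fails for $n=4$. Over $\mathbb R$, an algebraic proof of the hairy ball theorem was given by Kong [K], using de Rham cohomology.

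### What is new

The contribution of this paper is an elementary proof of both directions, in every dimension and over every field of characteristic $\neq2$. I know of no earlier elementary proof of (2) over a general field, even for $n=2$, nor of the "if" in (3) for general $n$.

Section 2 proves the "if" in (3) by an explicit chain of matrices, which trivializes $T$. Sections 3 and 4 prove (2), and are independent of Section 2. No cohomology, Euler class or homotopy theory is used, and no result of [AL] or [AF].

We assume only linear algebra, basic field theory, and the following standard facts about $k[[\pi]]$:

- a finite $k[[\pi]]$-algebra is a product of local rings;
- the absolute value of $k((\pi))$ extends to each finite extension, whose residue field is finite over $k$ and for which Hensel's lemma holds.

The known lemmas that we need are credited and proved in full.

## 2. Constructing vector fields

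**Proposition 1.** *If $n\ge2$, $Q^o(k)\ne\emptyset$ and $-1\in[D(q)]$, then $T$ is free.*

This implies the "if" in (3). For perfect $k$, the statement was obtained by cohomological methods in [AF].

A row in $R^N$ is *unimodular* if its entries generate the unit ideal. Write $\rho\sim\rho'$ if two rows lie in the same $\mathrm{GL}_N(R)$-orbit. Since $R^N=T\oplus Rx$, it suffices to show that
$$x=(x_1,\dots,x_N)\sim(1,0,\dots,0).$$
A linear change of coordinates over $k$ does not affect this assertion.

Besides the usual elementary operations we need one more move.

**Lemma 2** (Roitman [R, Lemma 1]). *Let $(f,g,z_1,\dots,z_{n-1})$ be a unimodular row with $n\geq 2$, and let $u\in R$ be invertible modulo $f$. Then*
$$(f,g,z_1,\dots,z_{n-1})\sim(f,u^2g,z_1,\dots,z_{n-1}).$$

*Proof.* Put $\bar R=R/(f,z_2,\dots,z_{n-1})$. An automorphism of $\bar R^2$ that is an elementary matrix in some basis has the form
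$$\eta\mapsto\eta+\lambda\det(\xi,\eta)\,\xi\qquad(\xi\in\bar R^2,\ \lambda\in\bar R).$$
Lifting $\xi$ and $\lambda$ lifts it to an automorphism of $R^2$, with inverse given by $-\lambda$. The matrix
$$\operatorname{diag}(u,u^{-1})=E_{12}(u)E_{21}(-u^{-1})E_{12}(u-1)E_{21}(1)E_{12}(-1)$$
is a product of elementary matrices. So the automorphism it defines in *any* basis of $\bar R^2$ lifts to $\mathrm{GL}_2(R)$.

The pair $(g,z_1)$ is unimodular over $\bar R$, so it is the first vector of a basis. Using this basis and then the standard one, we get
$$(g,z_1)\mapsto(ug,uz_1)\mapsto(u^2g,z_1).$$
Apply the lifts to these two entries of the row. The errors lie in the ideal of the other entries, so elementary operations remove them. ∎

If $q$ is isotropic, choose coordinates with $q=x_1x_2+q'(x_3,\dots,x_N)$. Then $x_2,\dots,x_N$ already generate the unit ideal. Elementary operations turn the first entry of $x$ into $1$ and then clear the others. This settles the well-known isotropic case.

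For the rest of the section let $q$ be anisotropic. As $q$ represents $1$, we can choose coordinates $(t,w)=(t,w_1,\dots,w_n)$ with $q=t^2+q_0(w)$. Put
$$u=\frac{1+t}2,\qquad v=\frac{1-t}2,\qquad \rho_c=(u+cv,\ w)\quad(c\in k^\times).$$
The row $\rho_c$ is unimodular, because $R/(w)\cong k\times k$ and $u+cv$ maps to the unit $(1,c)$. Moreover
$$\rho_1=(1,w),\qquad \rho_{-1}=(t,w).$$
So we must show that $\rho_{-1}\sim\rho_1$.

**Lemma 3.** *If $a\in D(q_0)$ and $c\in k^\times$, then $\rho_c\sim\rho_{c(1+a)}$.*

*Proof.* By anisotropy, $1+a\ne0$. Change the coordinates $w$ to $(y,z)=(y,z_1,\dots,z_{n-1})$ so that $q_0=4ay^2+q_1(z)$. Write $[f,g]$ for the orbit of the row $(f,g,z)$. It depends only on $f$ and $g$ modulo the ideal $(z)$, and all congruences below are modulo this ideal. We have
$$u+v=1,\qquad uv\equiv ay^2. \tag{2.1}$$

We claim that
$$[\,u+cv+acy,\ (1-c)y+cv\,]=[\,u+cv,\ y\,]. \tag{2.2}$$
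Put
$$g=(1-c)y+cv,\qquad h=(1-c)u+acy,\qquad f=c+uh.$$
The left side of (2.2) is $[c+h,g]$. By (2.1),
$$ug\equiv yh,\qquad vh\equiv ayg,\qquad\text{and hence}\qquad f\equiv c+h-ayg.$$
Since $uh=f-c$, the element $u$ is invertible modulo $f$. Therefore
$$[c+h,\,g]=[f,\,g]=[f,\,u^2g]=[f,\,uhy]=[f,\,-cy]=[f,\,y]=[u+cv,\,y].$$
The second step is Lemma 2. It applies because all these rows generate the same ideal and the last is unimodular. This proves (2.2).

The relations (2.1) are symmetric in $u$ and $v$. So for every $d\in k^\times$ we also have
$$[\,v+du+ady,\ (1-d)y+du\,]=[\,v+du,\ y\,]. \tag{2.3}$$
Take $d=1/(c(1+a))$. Then
$$c\begin{pmatrix}1&a\\1&-1\end{pmatrix}
\begin{pmatrix}v+du+ady\\(1-d)y+du\end{pmatrix}
=\begin{pmatrix}u+cv+acy\\(1-c)y+cv\end{pmatrix}.$$
The constant matrix is invertible, so the left sides of (2.2) and (2.3) agree. Hence
$$[u+cv,\ y]=[v+du,\ y]=[u+c(1+a)v,\ y].\qquad∎$$

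*Proof of Proposition 1.* The set
$$H=\{\gamma\in k^\times:\rho_{c\gamma}\sim\rho_c\text{ for all }c\in k^\times\}$$
is a subgroup of $k^\times$. By Lemma 3 it contains $1+a$ for every $a\in D(q_0)$. The set $D(q_0)$ is stable under multiplication by nonzero squares, and hence under inversion. So for $a\in D(q_0)$ and $\lambda\in k^\times$, the group $H$ contains in turn
$$a=\frac{1+a}{1+a^{-1}},\qquad \lambda^2=\frac{\lambda^2a}{a},\qquad \lambda^2+a=\lambda^2(1+\lambda^{-2}a).$$
Every nonzero value of $q=t^2+q_0$ has one of these three forms. Thus $-1\in[D(q)]\subseteq H$, and $\rho_{-1}\sim\rho_1$. ∎

## 3. Three lemmas on determinants and norms

For a field $K\supseteq k$ write $G(K)=[D(q_K)^2]$. This group contains all quotients of two nonzero values of $q_K$, and in particular all nonzero squares. Determinants of bilinear forms are taken modulo squares of units.

**Lemma 4.** *Let $O$ be a commutative ring. Suppose that $P_1,\dots,P_h\in O[y_1,\dots,y_h]$ have leading terms $y_1^{d_1},\dots,y_h^{d_h}$ for some monomial order, with all $d_i\ge1$. Put $\mu=\prod y_i^{d_i-1}$ and $r=\prod d_i$.*

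*Then $B=O[y]/(P_1,\dots,P_h)$ is free over $O$, with basis the $r$ monomials dividing $\mu$. Let $\ell:B\to O$ be the coefficient of $\mu$ in this basis. Then $\ell$ kills every monomial smaller than $\mu$, and the bilinear form $\ell(fg)$ has determinant $(-1)^{r(r-1)/2}$.*

*Proof.* Every monomial is the leading term of exactly one product $y^\alpha P_1^{\gamma_1}\cdots P_h^{\gamma_h}$ with $y^\alpha\mid\mu$. So these products form a basis of $O[y]$, and those with $\gamma\neq0$ span the ideal $(P_1,\dots,P_h)$. This gives the basis of $B$. Reduction modulo the $P_i$ replaces a monomial by smaller ones, so $\ell$ kills the monomials smaller than $\mu$.

List the basis as $m_1<\dots<m_r$. The map $m\mapsto\mu/m$ reverses the order. So $m_im_j=\mu$ if $i+j=r+1$, and $m_im_j<\mu$ if $i+j\le r$. The Gram matrix thus has ones on the antidiagonal and zeros above it. ∎

Every finite field extension $K(\theta_1,\dots,\theta_h)/K$ has such a presentation. Take for $P_i$ a monic lift of the minimal polynomial of $\theta_i$ over $K(\theta_1,\dots,\theta_{i-1})$, and use the lexicographic order with $y_h>\dots>y_1$.

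In the next two lemmas, $K$ is an infinite field over which $q$ is anisotropic. The first combines Springer's theorem with a case of Knebusch's norm principle [L, VII.2.7 and VII.5.1]. The proof is the classical descent.

**Lemma 5.** *If $q$ is isotropic over a finite extension $L/K$, then $[L:K]$ is even and $\mathrm{Nm}_{L/K}(L^\times)\subseteq G(K)$.*

*Proof.* Let $e$ be the inseparable degree of $L/K$, which is odd. If $\sum a_iv_i^2=0$, then $\sum a_i(a_i^{(e-1)/2}v_i^e)^2=0$. So $q$ is isotropic over the maximal separable subextension, and we may assume that $L/K$ is separable.

There are then only finitely many intermediate fields $E\ne L$. Given $c\in L^\times$, choose $\theta$ outside all the proper subspaces $E$ and $c^{-1}E$. Then $c=(c\theta)/\theta$ is a quotient of primitive elements. It therefore suffices to prove the following:

> If $f\in K[X]$ is monic and irreducible, and $q$ is isotropic over $K[X]/(f)$, then $\deg f$ is even and $f(0)\in G(K)$.

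We use induction on $\deg f$. Lift an isotropic vector to $v\in K[X]^N$ of degree less than $\deg f$, and divide by the gcd of its entries. Then $f\mid q(v)$. Let $v_*\in K^N$ be the leading coefficient of $v$. By anisotropy, $q(v)$ has degree $2\deg v$ and
$$q(v)=q(v_*)\,f\,f_1\cdots f_j,$$
where the $f_i$ are monic irreducible polynomials of degree less than $\deg f$.

The entries of $v$ are coprime, so $v$ is a nonzero isotropic vector modulo each $f_i$. The induction hypothesis therefore applies to the $f_i$. Comparing degrees shows that $\deg f$ is even. Since $v(0)\neq0$, evaluating at $0$ shows that $f(0)\in G(K)$. ∎

The norm principle is applied to transfer forms in [AL, §3]. We need a version that allows nilpotents, which follows by the standard dévissage.

**Lemma 6.** *Let $A$ be a finite-dimensional commutative $K$-algebra such that $q$ is isotropic over every residue field of $A$. Let $M$ be a finite $A$-module with a nondegenerate symmetric $K$-bilinear form $\beta$ satisfying $\beta(ax,y)=\beta(x,ay)$ for $a\in A$. Then $r=\dim_KM$ is even and*
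$$\det\beta\in(-1)^{r/2}G(K).$$

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $S\subseteq M$ be a simple submodule, and identify it with a residue field $L$ of $A$. By Lemma 5, $j=[L:K]$ is even. As $S^\perp$ is a submodule, $S\cap S^\perp$ is either $S$ or $0$.

If $S\subseteq S^\perp$, then as a bilinear space $M$ is the orthogonal sum of $S^\perp/S$ and $j$ hyperbolic planes. Each plane has determinant $-1$. Apply the induction hypothesis to the $A$-module $S^\perp/S$.

Otherwise $M=S\perp S^\perp$. Let $\ell:L\to K$ be the functional of Lemma 4. On $S=L$ we have $\beta(x,y)=\beta(xy,1)=\ell(cxy)$ for some $c\in L^\times$. By Lemmas 4 and 5,
$$\det(\beta|_S)=(-1)^{j/2}\,\mathrm{Nm}_{L/K}(c)\in(-1)^{j/2}G(K).$$
Apply the induction hypothesis to $S^\perp$. ∎

## 4. The obstruction

Here is the idea. A real polynomial map with leading term $\|x\|^{2m}x$ has topological degree $1$. If it has a single real zero and that zero is simple, the Jacobian there must be positive. The next proposition is the corresponding statement over $k$.

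Fix $m\ge1$ and put $e=2m+1$. Call $F\in k[x_1,\dots,x_N]^N$ *admissible* if:

- **(a)** $F(x)=q(x)^mx+(\text{terms of degree}<e)$;
- **(b)** $F(0)=0$ and the Jacobian matrix $F'(0)$ is invertible;
- **(c)** $0$ is the only zero of $F$ in $\kappa^N$, for every finite extension $\kappa/k$ over which $q$ is anisotropic.

**Proposition 7.** *Let $q$ be anisotropic over $k$. Then the class of $\det F'(0)$ in $k^\times/G(k)$ is the same for all admissible $F$.*

The bilinear form in the proof is the one of Scheja–Storch [SS] and Eisenbud–Levine [EL]; see [KW] for its role as a degree over general fields. All we need to know about it is Lemma 4.

*Proof.* Let $O=k[[\pi]]$ and $K=k((\pi))$. Taking the lowest nonzero coefficient is a homomorphism $K^\times\to k^\times$ that fixes $k^\times$. If a nonzero $v\in K^N$ has lowest coefficient $v_*\in k^N$, then $q(v)$ has lowest coefficient $q(v_*)\ne0$. Hence $q$ is anisotropic over $K$, and
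$$G(K)\cap k^\times=G(k). \tag{4.1}$$

**Step 1: a determinant that does not depend on $F$.** Put
$$P_i(y)=y_i^{e+1}+\pi^eF_i(y/\pi)\in O[y],\qquad B=O[y]/(P_1,\dots,P_N).$$
Apply Lemma 4 with a monomial order refining total degree. It shows that $B$ is free over $O$ and carries a form $\ell(fg)$ with unit determinant, where $\mu=(y_1\cdots y_N)^e$.

The ring $B$ is a product of local rings, and the factors are mutually orthogonal. Let $B_0$ be the factor at the maximal ideal $(\pi,y_1,\dots,y_N)$.

By (a),
$$P_i\equiv y_i^{e+1}+q(y)^my_i\pmod\pi.$$
So $B_0/\pi B_0$ and its form do not depend on $F$. Let $r$ be its dimension and $\delta\in k^\times$ its determinant. Every element of $1+\pi O$ is a square. Hence the form on $B_0\otimes_OK$ also has dimension $r$ and determinant $\delta$.

**Step 2: the contribution of the origin.** Since $F(0)=0$, we can write $P_i=\sum_jC_{ij}y_j$ with
$$C=\operatorname{diag}(y_1^e,\dots,y_N^e)+(\text{entries of degree}<e\text{ in }y).$$
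Put $\Delta=\det C$. Then $\Delta$ is $\mu$ plus terms of lower degree, so $\ell(\Delta)=1$. Also
$$\Delta(0)=\det P'(0)=\pi^{2mN}\det F'(0)\neq0.$$
By Cramer's rule, $y_j\Delta=0$ in $B$ for all $j$. Thus $f\Delta=f(0)\Delta$ for all $f\in B$.

It follows that $\varepsilon=\Delta/\Delta(0)$ is an idempotent of $B\otimes K$ which generates the ideal $K\varepsilon$. It lies in $B_0\otimes K$, because the idempotent defining $B_0$ has value $1$ at $y=0$. So there is an orthogonal decomposition into algebras
$$B_0\otimes K=K\varepsilon\times A.$$
On $K\varepsilon$ the form has determinant $\ell(\varepsilon^2)=1/\Delta(0)$. Modulo squares, this is $\det F'(0)$.

**Step 3: $q$ is isotropic over every residue field $L$ of $A$.** Extend the $\pi$-adic absolute value to $L$, and give $L^N$ the maximum norm. Let $\eta\in L^N$ be the image of $y$.

We have $\eta\ne0$, since $\varepsilon(\eta)=0$ and $\varepsilon(0)=1$. We also have $|\eta|<1$, since a power of each $y_i$ lies in $\pi B_0$ and $B_0$ is integral over $O$. Put $x=\eta/\pi$. The equations $P_i(\eta)=0$ read $F_i(x)=-\pi x_i^{e+1}$, so
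$$|F(x)|=|\eta|\,|x|^e<|x|^e. \tag{4.2}$$

Suppose that $q$ is anisotropic over $L$. By Hensel's lemma it is then anisotropic over the residue field $\kappa$ of the valued field $L$. Dividing $x$ by its largest coordinate and reducing to $\kappa$ shows that $|q(x)|=|x|^2$. There are three cases.

- If $|x|>1$, the leading term in (a) dominates, and $|F(x)|=|x|^e$.
- If $|x|<1$, the linear term in (b) dominates, and $|F(x)|=|x|$.
- If $|x|=1$, then (c), applied to the reduction of $x$, gives $|F(x)|=1$.

Each case contradicts (4.2). So $q$ is isotropic over $L$.

**Conclusion.** By Step 3, Lemma 6 applies to $M=A$, which has dimension $r-1$. Combining this with Steps 1 and 2 gives
$$\delta\in\det F'(0)\cdot(-1)^{(r-1)/2}\,G(K).$$
By (4.1), $\det F'(0)\in(-1)^{(r-1)/2}\,\delta\,G(k)$. This coset does not depend on $F$. ∎

### Proof of part (2)

If $q$ is isotropic, it represents every element of $k$, so $G(k)=k^\times$ and there is nothing to prove. Let $q$ be anisotropic and $n$ even. We compare two admissible maps.

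**The first map** comes from the non-vanishing section. Lift the section to $s\in k[x]^N$. Replace $s$ by $q\,s-b(s,x)x$, which does not change it on $Q^o$. Now $b(s,x)=0$ holds identically. Choose an odd $m$ with $2m+1>\deg(qs)$, and put
$$F=(q-1)^mx+q\,s.$$
Conditions (a) and (b) hold, with $F'(0)=-I$. As $N$ is odd, $\det F'(0)=-1$.

To check (c), suppose that $F(x)=0$ with $x\in\bar k^N$. Then
$$0=b(F(x),x)=(q(x)-1)^m\,q(x).$$
If $q(x)=1$, then $F(x)=s(x)\ne0$, a contradiction. So $q(x)=0$. Then $F(x)=-x$, and hence $x=0$.

**The second map** is
$$\widetilde F=q^mx+\bigl(J(x_1,\dots,x_n),\ a_1x_N\bigr),$$
with $J$ as in the introduction. Conditions (a) and (b) hold, with $\det\widetilde F'(0)=(a_1\cdots a_n)\,a_1$.

To check (c), suppose that $\widetilde F(x)=0$ with $x\neq0$, over a field where $q$ is anisotropic. Put $x'=(x_1,\dots,x_n,0)$. Then
$$0=b(\widetilde F(x),x')=q(x)^m\,q(x'),$$
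so $x'=0$ and $x_N\neq0$. The last coordinate of $\widetilde F(x)=0$ now gives
$$0=a_1+(a_Nx_N^2)^m=a_1\cdot1^2+a_N\bigl(a_N^{(m-1)/2}x_N^m\bigr)^2.$$
This contradicts anisotropy.

Both maps are admissible, so Proposition 7 gives $-(a_1\cdots a_n)\,a_1\in G(k)$. Multiplying by $a_N/a_1\in G(k)$, we obtain
$$-a_1\cdots a_{n+1}\in G(k)=[D(q)^2].$$
This proves (2). Together with Proposition 1 and the remarks following the Theorem, it completes the proof of the Theorem. ∎
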